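\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Levi}{\mathcal{L}}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Bergman and Szeg\H{o} kernels]{A short proof of the comparison between the Bergman and Szeg\H{o} kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\delta$ be the boundary distance of a bounded pseudoconvex domain in $\C^n$ with $C^2$ boundary. We give a short proof that, for every $a\in(0,1)$, the Szeg\H{o} kernel divided by the Bergman kernel lies between constant multiples of $\delta|\log\delta|^{-1/a}$ and $\delta|\log\delta|^{(n-1)/a}$. This contains the comparison theorem of Chen and Fu and Xing's extension of its lower bound, and it reduces the exponent in the upper bound from $n/a$ to $(n-1)/a$. H\"ormander's estimate is the only result on the $\dbar$-equation that is used.

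\bigskip

\noindent{\sc Mathematics Subject Classification} (2020): 32A25, 32W05, 32U35.

\smallskip

\noindent{\sc Keywords}: Bergman kernel, Szeg\H{o} kernel, Hardy space, $L^2$-estimate, pluricomplex Green function.
\end{abstract}

\maketitle

\section{Introduction}

A bounded domain $\Omega\subset\C^n$ with $C^2$ boundary carries two natural reproducing kernels. The Bergman kernel $K$ is defined by volume and the Szeg\H{o} kernel $S$ by surface area. Stein asked how the two are related \cite[p.~20]{Stein72}. On a smooth strictly pseudoconvex domain, the expansions of Fefferman \cite{Fefferman74} and Boutet de Monvel--Sj\"ostrand \cite{BS76} show that $S(z,z)/K(z,z)$ is comparable to the distance $\delta(z)$ from $z$ to the boundary.

Chen and Fu \cite[Theorem~1.1]{ChenFu} proved that this persists on weakly pseudoconvex domains, up to logarithms. For every bounded pseudoconvex domain with $C^2$ boundary and every $a\in(0,1)$ they obtained the upper bound $C\delta|\log\delta|^{n/a}$. They obtained the lower bound $c\delta|\log\delta|^{-1/a}$ under an additional hypothesis, called $\delta$-regularity, when $a\in(0,1]$ is a Diederich--Forn{\ae}ss exponent. The latter means that $\Omega$ carries a plurisubharmonic function comparable to $-\delta^a$. Recently Xing \cite{Xing26} proved the lower bound for all $a<1$ without $\delta$-regularity, and showed that the logarithm cannot be omitted from it.

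The purpose of this note is to give a simpler proof of these estimates, in the following form.

\begin{theorem}\label{th:main}
Let $\Omega\subset\subset\C^n$ be a pseudoconvex domain with $C^2$ boundary and let $0<a<1$. There are constants $C,c>0$ such that the following hold for all $z\in\Omega$ near $b\Omega$.
\begin{enumerate}
\item $S(z,z)/K(z,z)\le C\,\delta(z)\,|\log\delta(z)|^{(n-1)/a}$.
\smallskip
\item $S(z,z)/K(z,z)\ge c\,\delta(z)\,|\log\delta(z)|^{-1/a}$.
\end{enumerate}
If $1$ is a Diederich--Forn{\ae}ss exponent of $\Omega$, then {\rm(2)} also holds with $a=1$.
\end{theorem}

Both kernels are positive and continuous on the diagonal, so only points near $b\Omega$ are at issue.

As in \cite{ChenFu}, we work with a sublevel set $E$ of a Green function with pole at the given point. The upper bound in \cite{ChenFu} comes from confining $E$ to a thin boundary layer. This requires B{\l}ocki's pointwise comparison of the Green function with its transpose \cite[Theorem~5.1]{Blocki05}, an auxiliary smooth subdomain, and the localization of both kernels. We show only that $E$ fills a small fraction of each ball lying deeper than that layer. This follows from an integration by parts against explicit functions, and none of those three ingredients is needed.

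For the lower bound one has to produce functions in the Hardy space. Chen and Fu use a weighted estimate of Berndtsson \cite{Berndtsson01}, which is where $\delta$-regularity enters. Xing combines a distance-weighted estimate of Chen \cite{Chen14}, Harrington's Sobolev regularity theorem for weighted Bergman projections \cite{Harrington09}, and an interpolation inequality for kernels. We use none of these. We compose a holomorphic function with a small inward shift, correct it by H\"ormander's theorem, and repeat with half the shift. The process converges in the Hardy space.

Apart from elementary facts, we quote Oka's lemma, Demailly's basic theorem on the Green function, H\"ormander's $L^2$-estimate, and his exponential integrability lemma for plurisubharmonic functions. The other known results that we need are short; we prove them and name their sources where they appear. Two methodological debts should be stated here. First, B{\l}ocki's integral inequality \cite{Blocki93} was applied to Green functions in \cite{Herbort00, Blocki05}, and Chen and Xiong \cite{ChenXiong26} combined it with a capacity--volume estimate to control $E$ in measure in their work on the Bergman distance. Section~\ref{sec:upper} is a scale-by-scale relative of their argument. Second, gaining regularity from a weight $e^{-\lambda|z|^2}$ with $\lambda$ large is Kohn's idea \cite{Kohn73}, and summing H\"ormander corrections over a sequence of scales is an old device (cf.~\cite{Dufresnoy79}).

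Section~\ref{sec:prelim} treats the Hardy norm and introduces the set $E$. Section~\ref{sec:weighted} contains the one inequality shared by the two halves of the proof. Parts (1) and (2) of Theorem~\ref{th:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Omega$ and $a$ are as in Theorem~\ref{th:main}, and $C,c$ are positive constants that depend only on $\Omega$ and $a$. We write $\Omega_s=\{z\in\Omega;\ \delta(z)>s\}$, $\|\cdot\|_U$ for the norm of $L^2(U)$, $|U|$ for volume, and $dd^c=2i\partial\dbar$.

The Bergman space $A^2(\Omega)$ and the Hardy space $H^2(\Omega)$ consist of the holomorphic functions for which, respectively, $\|f\|_\Omega$ and
\[
\|f\|_{b\Omega}=\limsup_{s\to0^+}\Big(\int_{b\Omega_s}|f|^2\,dS\Big)^{1/2}
\]
are finite. The latter is the $L^2$-norm of the boundary values of $f$ (see \cite{Stein72}). The kernels enter only through the formulas
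\begin{equation}\label{eq:extremal}
K(w,w)=\max_{0\ne f\in A^2(\Omega)}\frac{|f(w)|^2}{\|f\|_\Omega^2},\qquad
S(w,w)=\max_{0\ne f\in H^2(\Omega)}\frac{|f(w)|^2}{\|f\|_{b\Omega}^2}.
\end{equation}

Fix $\eps_0>0$ so small that the inner normal segments of length $4\eps_0$ form a collar of $b\Omega$ on which $\delta$ is $C^2$, with bounded second derivatives. Let $\eta$ be smooth, with $0\le\eta\le1$, $\eta=1$ on $[0,\eps_0]$, and $\eta=0$ on $[2\eps_0,\infty)$. Then
\[
\nu=\eta(\delta)\nabla\delta
\]
is a $C^1$ vector field on $\Omega$ with bounded derivatives. It is the inner unit normal of $b\Omega_s$ for $0<s\le\eps_0$. The following two facts are standard.

\begin{lemma}\label{lm:hardy}
For $0<s\le\eps_0$, $v\in C^1(\Omega)$, and $f\in H^2(\Omega)$,
\begin{align}
\int_{b\Omega_s}|v|^2\,dS&\le C\|v\|_\Omega\big(\|v\|_\Omega+\|\nabla v\|_\Omega\big),\label{eq:trace}\\
\int_{b\Omega_s}|f|^2\,dS&\le C\|f\|_{b\Omega}^2.\label{eq:slice}
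\end{align}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:trace} equals $-\int_{\Omega_s}\Div(|v|^2\nu)\,dV$, which proves \eqref{eq:trace}. Let $m(s)$ denote this quantity for $v=f$. Then
\[
m'(s)=\int_{b\Omega_s}\Div(|f|^2\nu)\,dS
=-\int_{\Omega_s}\Delta|f|^2\,dV+\int_{b\Omega_s}|f|^2\Div\nu\,dS\le Cm(s).
\]
So $e^{-Cs}m(s)$ is nonincreasing, and \eqref{eq:slice} follows.
\end{proof}

The next lemma is the local construction of Diederich and Forn{\ae}ss \cite{DF77}.

\begin{lemma}\label{lm:barrier}
There is $r\in(0,\min\{1/3,\eps_0/2\})$ with the following property. If $w\in\Omega$ and $\delta(w)<r/20$, then $\Omega\cap B(w,r)$ carries a $C^2$ plurisubharmonic function $\varphi$ with
\begin{equation}\label{eq:barrier}
c\,\delta^a\le-\varphi\le C\delta^a\qquad\text{and}\qquad \Delta\varphi\ge c\,\delta^{a-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Levi u(X)=\sum u_{j\bar k}X_j\overline{X}_k$. By Oka's lemma $-\log\delta$ is plurisubharmonic, so $-\Levi\delta(X)\ge0$ when $\partial\delta(X)=0$. Splitting an arbitrary $X$ into its complex tangential and normal parts, we get $-\Levi\delta(X)\ge-C|X||\partial\delta(X)|$ on the collar. Put
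\[
\psi=-\log\delta+|z-w|^2/r,\qquad p=|\partial\delta(X)|/\delta.
\]
On $\Omega\cap B(w,r)$ we have $|\partial\psi(X)|\le p+|X|$. Hence, if $r$ is small,
\[
\Levi\psi(X)-a|\partial\psi(X)|^2\ge p^2-Cp|X|+\frac{|X|^2}{r}-a(p+|X|)^2\ge\frac{1-a}{2}\,p^2.
\]
The function $\varphi=-e^{-a\psi}$ satisfies $\delta^a/e\le-\varphi\le\delta^a$ and
\[
\Levi\varphi(X)=a|\varphi|\big(\Levi\psi(X)-a|\partial\psi(X)|^2\big)\ge c\,\delta^{a-2}|\partial\delta(X)|^2.
\]
Summing over an orthonormal basis gives the bound for $\Delta\varphi$.
\end{proof}

From now on we fix $w\in\Omega$ with $\delta(w)<r/20$, and put
\[
\sigma=\delta(w),\qquad \ell=|\log\sigma|\ge1.
\]
Let $D$ be the component of $\Omega\cap B(w,r)$ that contains $w$. Its \emph{pluricomplex Green function} $g$ with pole at $w$ is the supremum of the negative plurisubharmonic functions on $D$ that are at most $\log|z-w|+O(1)$ near $w$. The domain $D$ is hyperconvex, since $\max\{\varphi,|z-w|-r\}$ is a bounded plurisubharmonic exhaustion. Demailly's theorem (\cite{Demailly87}; see also \cite{Klimek91}) therefore gives the following.
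\begin{itemize}
\item $g\colon D\to[-\infty,0)$ is continuous and plurisubharmonic, tends to $0$ at $bD$, and equals $\log|z-w|+O(1)$ near $w$.
\item $(dd^cg)^n$ is the point mass $(2\pi)^n$ at $w$. It is the weak limit of $(dd^cu)^n$ as the standard regularizations $u$ of $g$ decrease to $g$.
\end{itemize}
By definition $g\ge\log(|z-w|/r)$. Consequently
\[
E:=\{z\in D;\ g(z)<-1\}\subset B(w,r/e).
\]

\section{Weighted $L^2$-estimates for the $\dbar$-operator}\label{sec:weighted}

We use H\"ormander's theorem \cite{Hormander65} in the following form, which allows nonsmooth weights (see \cite{Demailly82, Blocki05}).

\begin{theorem}\label{th:hormander}
Let $\psi$ be plurisubharmonic on $\Omega$, and let $\alpha$ be a $\dbar$-closed $(0,1)$-form with coefficients in $L^2_{\rm loc}(\Omega)$. Suppose that $i\overline\alpha\wedge\alpha\le H\,i\partial\dbar\psi$ as currents, where $H\ge0$ is continuous. Then $\dbar u=\alpha$ has a solution with
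\[
\int_\Omega|u|^2e^{-\psi}\,dV\le\int_\Omega He^{-\psi}\,dV.
\]
\end{theorem}

The next inequality is due to Chen \cite{Chen99} and Herbort \cite{Herbort99} for the Green function of $\Omega$. Extending $g$ to $\Omega$ lets their argument run with the Green function of $D$, so that no separate localization of $K$ is required.

\begin{proposition}\label{prop:local}
Every holomorphic function $f$ on $\Omega$ satisfies
\[
|f(w)|^2\le C\,K(w,w)\,\|f\|_E^2.
\]
\end{proposition}

\begin{proof}
Let $G=g$ on $D$ and $G=\max\{0,\log(|z-w|/r)\}$ on $\Omega\setminus D$. This function is continuous, and it is plurisubharmonic off the sphere $|z-w|=r$. It dominates $\log(|z-w|/r)$, with equality on that sphere. Hence $G$ is plurisubharmonic on $\Omega$. Moreover $G\le C$ and $\{G<-1\}=E$.

Take a smooth $\chi$ with $\chi=1$ on $(-\infty,-2]$ and $\chi=0$ on $[-1,\infty)$. Let
\[
\psi=2nG+e^G,\qquad\alpha=\dbar(\chi(G)f)=f\chi'(G)\dbar G.
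\]
Away from $w$, the function $G$ is locally bounded, so $\nabla G\in L^2_{\rm loc}$ and $i\partial\dbar\psi\ge e^Gi\partial G\wedge\dbar G$ there. Theorem~\ref{th:hormander} thus applies with $H=|f\chi'(G)|^2e^{-G}$, which vanishes unless $-2<G<-1$. We obtain $u$ with $\dbar u=\alpha$ and
\[
\int_\Omega|u|^2e^{-\psi}\,dV\le C\|f\|_E^2.
\]
Near $w$, the function $u$ is holomorphic and $e^{-\psi}$ is not integrable, so $u(w)=0$. Thus $F=\chi(G)f-u$ is holomorphic on $\Omega$ and $F(w)=f(w)$. Since $\psi\le C$, we have $\|F\|_\Omega\le C\|f\|_E$. Now apply \eqref{eq:extremal} to $F$.
\end{proof}

\section{Upper bound estimates}\label{sec:upper}

We begin with a case of B{\l}ocki's inequality \cite{Blocki93}.

\begin{lemma}\label{lm:parts}
Let $v$ be a smooth, bounded, negative plurisubharmonic function on $D$. Then
\[
\int_D|g|^n\,(dd^cv)^{n-1}\wedge dd^c\varphi\le n!\,(2\pi)^n\big(\sup_D|v|\big)^{n-1}|\varphi(w)|.
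\]
\end{lemma}

\begin{proof}
For $\eps>0$ the set $Q=\{g\le-\eps\}$ is compact in $D$. Let $u\ge g$ be a standard regularization of $g$ on a neighborhood of $Q$. The function $h=\max\{-u-\eps,0\}$ vanishes off $Q$. For $p\ge1$, $h^p$ is a convex function of $u$, so $dd^ch^p\ge-p\,h^{p-1}\mathbf 1_Q\,dd^cu$. Let $\rho$ be $v$ or $\varphi$, and let $\Theta$ be a product of $n-1$ factors taken from $dd^cu$, $dd^cv$, $dd^c\varphi$. Since $\rho<0$ and $\Theta$ is closed and positive,
\[
\int_Q h^p\,dd^c\rho\wedge\Theta=\int_Q\rho\,dd^ch^p\wedge\Theta\le p\int_Q|\rho|\,h^{p-1}\,dd^cu\wedge\Theta.
\]
Apply this with $\rho=v$ for $p=n,\dots,2$, and then with $\rho=\varphi$ for $p=1$. The result is
\[
\int_Qh^n\,(dd^cv)^{n-1}\wedge dd^c\varphi\le n!\,\big(\sup_D|v|\big)^{n-1}\int_Q|\varphi|\,(dd^cu)^n.
\]
Let $u$ decrease to $g$, and then let $\eps\to0$.
\end{proof}

We also need H\"ormander's integrability lemma \cite[\S4.4]{Hormander90}. After rescaling, it says that if $u$ is a negative plurisubharmonic function on a ball $B(x,2R)$ and $u(x)\ge-\mu$, then
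\begin{equation}\label{eq:exp}
\int_{B(x,R)}e^{-u/\mu}\,dV\le C_nR^{2n},
\end{equation}
where $C_n$ depends only on $n$. Put
\[
T=\sigma\,\ell^{(n-1)/a},\qquad B_z=B(z,\delta(z)/8)\quad(z\in\Omega).
\]

\begin{proposition}\label{prop:density}
For every $z\in\Omega$,
\[
\frac{|E\cap B_z|}{|B_z|}\le C\exp\big(-c\,(\delta(z)/T)^{a/n}\big).
\]
The left side is zero if $\delta(z)\ge r/2$.
\end{proposition}

\begin{proof}
Write $s=\delta(z)$ and assume that $B_z$ meets $E$. Then $|z-w|<r/e+s/8$ and $s<r/20+|z-w|$. It follows that $s<r/2$ and $|z-w|+s<r$, so $B(z,s)\subset D$. The estimate is trivial for $s\le T$, so assume $s>T\ge\sigma$.

Let $v(\zeta)=\log(|\zeta-z|^2+s^2)$. On $D$ we have $-2\ell\le v\le\log(5r^2)<0$. On $B_z$ we have $dd^cv\ge c\,s^{-2}dd^c|\zeta|^2$, and hence by \eqref{eq:barrier},
\[
(dd^cv)^{n-1}\wedge dd^c\varphi\ge c\,s^{2-2n}\Delta\varphi\,dV\ge c\,s^{a-2n}\,dV.
\]
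Since $|\varphi(w)|\le C\sigma^a$, Lemma~\ref{lm:parts} gives
\[
\frac1{|B_z|}\int_{B_z}|g|^n\,dV\le C\ell^{n-1}(\sigma/s)^a=C(T/s)^a.
\]
So there is a point $x\in B_z$ with $g(x)\ge-\mu$, where $\mu=C(T/s)^{a/n}$. As $B_z\subset B(x,s/4)$ and $B(x,s/2)\subset D$, we get from \eqref{eq:exp}
\[
|E\cap B_z|\le e^{-1/\mu}\int_{B(x,s/4)}e^{-g/\mu}\,dV\le Ce^{-1/\mu}|B_z|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\,{\rm(1)}]
We use the averaging argument familiar from the theory of Carleson measures \cite{Luecking83}. Let $f\in H^2(\Omega)$. For $\zeta\in E$, bound $|f(\zeta)|^2$ by the mean of $|f|^2$ over $B(\zeta,\delta(\zeta)/9)$. Every point $z$ of this ball satisfies $\zeta\in B_z$ and $\delta(z)\le2\delta(\zeta)$. By Fubini's theorem, Proposition~\ref{prop:density}, and \eqref{eq:slice},
\begin{align*}
\|f\|_E^2&\le C\int_\Omega|f(z)|^2\,\frac{|E\cap B_z|}{|B_z|}\,dV(z)\\
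&\le C\|f\|_{b\Omega}^2\int_0^\infty e^{-c(s/T)^{a/n}}\,ds\le CT\|f\|_{b\Omega}^2.
\end{align*}
Proposition~\ref{prop:local} and \eqref{eq:extremal} now give $S(w,w)\le CT\,K(w,w)$.
\end{proof}

\section{Lower bound estimates}\label{sec:lower}

The set $E$ stays away from $b\Omega$, by the following comparison argument from \cite{Blocki05}.

\begin{lemma}\label{lm:inner}
We have $E\subset\Omega_\tau$, where $\tau=c\,\sigma\ell^{-1/a}$.
\end{lemma}

\begin{proof}
Let $\Lambda=C\ell\sigma^{-a}$, with $C$ so large that $\Lambda\varphi\le-\ell\le\log(|z-w|/r)$ on the sphere $|z-w|=\sigma/2$. Consider the function equal to $\log(|z-w|/r)$ on $B(w,\sigma/2)$ and to $\max\{\log(|z-w|/r),\Lambda\varphi\}$ on the rest of $D$. It is negative and plurisubharmonic, so it is at most $g$. Thus $g\ge\Lambda\varphi\ge-C\ell(\delta/\sigma)^a$ outside $B(w,\sigma/2)$. Inside that ball, $\delta>\sigma/2$.
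\end{proof}

If $v\in C^1(\Omega)$ and $\xi$ is Lipschitz with compact support in $\Omega$, then the $z_j$- and $\bar z_j$-derivatives of $\xi v$ have the same $L^2$-norm. This gives Caccioppoli's inequality
\begin{equation}\label{eq:cacc}
\|\xi\nabla v\|_\Omega\le C\big(\|\xi\,\dbar v\|_\Omega+\|v\nabla\xi\|_\Omega\big).
\end{equation}
Taking $\xi=\max\{\delta-\eps,0\}$ and letting $\eps\to0$, we obtain
\begin{equation}\label{eq:cauchy}
\|\delta\,\nabla F\|_\Omega\le C\|F\|_\Omega,\qquad F\in A^2(\Omega).
\end{equation}

The main step is an approximation of Bergman functions by Hardy functions. It does not involve the point $w$.

\begin{proposition}\label{prop:approx}
There is $t_*>0$ such that, for every $F\in A^2(\Omega)$ and $0<t<t_*$, some $f\in H^2(\Omega)$ satisfies
\[
\|f-F\|_{\Omega_t}\le Ct\,\|\nabla F\|_{\Omega_t}\qquad\text{and}\qquad
\|f\|_{b\Omega}^2\le Ct^{-1}\|F\|_\Omega^2.
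\]
\end{proposition}

\begin{proof}
Let $\kappa>0$ be small, and let $0<t\le\kappa^3$. Until $\kappa$ is fixed, the constants do not depend on it. For $s\ge0$ put
\[
N_s(v)=\Big(\int_{\Omega_s}|v|^2e^{-|z|^2/\kappa^2}\,dV\Big)^{1/2},\qquad N=N_0.
\]

The map $\Phi_t(z)=z+t\nu(z)$ slides points inward along the normals, and $\delta\circ\Phi_t=\delta+t\eta(\delta)$. It is injective, it maps $\Omega_s$ into $\Omega_{\max\{s,t\}}$, and its differential is $I+O(t)$. It changes the weight by a factor $e^{O(t/\kappa^2)}=1+O(\kappa)$. Therefore
\begin{equation}\label{eq:shift}
N_s(v\circ\Phi_t)\le(1+C\kappa)N_{\max\{s,t\}}(v).
\end{equation}
For $v\in C^1(\Omega)$ we also have
\begin{align}
N_s(v\circ\Phi_t-v)&\le Ct\,N_s(\nabla v),\label{eq:diff}\\
N_{t/2}(\nabla v)&\le C\big(N(\dbar v)+t^{-1}N(v)\big).\label{eq:inter}
\end{align}
To get \eqref{eq:diff}, integrate $\nabla v$ along the segment from $z$ to $\Phi_t(z)$ and use \eqref{eq:shift}. To get \eqref{eq:inter}, take $\xi=\xi_0e^{-|z|^2/(2\kappa^2)}$ in \eqref{eq:cacc}, where $\xi_0$ is a Lipschitz cut-off that equals $1$ on $\Omega_{t/2}$, vanishes off $\Omega_{t/4}$, and has $|\nabla\xi_0|\le4/t$.

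Let $t_k=2^{-k}t$ and $f_0=F$. Given a holomorphic function $f_k$ on $\Omega$, put
\[
h_k=f_k\circ\Phi_{t_k},\qquad M_k=N_{t_k}(\nabla f_k)<\infty.
\]
Since $f_k$ is holomorphic, $\dbar h_k=t_k\sum_j(\partial f_k/\partial z_j)\circ\Phi_{t_k}\,\dbar\nu_j$, where $\nu_j$ are the components of $\nu\colon\Omega\to\C^n$. So the chain rule and \eqref{eq:shift} give
\[
N(\nabla h_k)\le(1+C\kappa)M_k,\qquad N(\dbar h_k)\le Ct_kM_k.
\]
Theorem~\ref{th:hormander}, with $\psi=|z|^2/\kappa^2$ and $H=\kappa^2|\dbar h_k|^2$, provides $u_k$ with
\[
\dbar u_k=\dbar h_k,\qquad N(u_k)\le C\kappa\,t_kM_k.
\]
Define $f_{k+1}=h_k-u_k$. It is holomorphic on $\Omega$, and in particular $u_k\in C^1(\Omega)$. By \eqref{eq:inter},
\[
M_{k+1}\le N(\nabla h_k)+N_{t_k/2}(\nabla u_k)\le(1+C\kappa)M_k.
\]

Now fix $\kappa$ so that the last factor is at most $5/4$, and let $t_*=\kappa^3$. From here on $N_s$ is uniformly equivalent to $\|\cdot\|_{\Omega_s}$. We have $M_k\le(5/4)^kM_0$ and
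\[
h_{k+1}-h_k=(h_k\circ\Phi_{t_{k+1}}-h_k)-u_k\circ\Phi_{t_{k+1}}.
\]
Using \eqref{eq:shift} and \eqref{eq:diff} for the first inequality below, and the bound on $N(\nabla h_k)$ for the second, we find
\begin{equation}\label{eq:steps}
\|h_{k+1}-h_k\|_\Omega\le C\big(\tfrac58\big)^k\,tM_0,\qquad
\|\nabla(h_{k+1}-h_k)\|_\Omega\le C\big(\tfrac54\big)^kM_0.
\end{equation}
Thus $h_k$ converges in $L^2(\Omega)$ to a function $f$. Since $u_k\to0$, the function $f$ is also the limit of the $f_k$, and so it is holomorphic. By \eqref{eq:diff} and \eqref{eq:steps},
\[
\|f-F\|_{\Omega_t}\le\|h_0-F\|_{\Omega_t}+\|f-h_0\|_\Omega\le CtM_0\le Ct\,\|\nabla F\|_{\Omega_t}.
\]

Finally, $\|h_0\|_\Omega\le C\|F\|_\Omega$ by \eqref{eq:shift}, and $M_0\le C\|F\|_\Omega/t$ by \eqref{eq:cauchy}. Hence \eqref{eq:trace} and \eqref{eq:steps} give, for $0<s\le\eps_0$,
\[
\int_{b\Omega_s}|h_0|^2\,dS\le\frac Ct\,\|F\|_\Omega^2,\qquad
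\int_{b\Omega_s}|h_{k+1}-h_k|^2\,dS\le\frac Ct\big(\tfrac{25}{32}\big)^k\|F\|_\Omega^2.
\]
We have $f=h_0+\sum(h_{k+1}-h_k)$ almost everywhere. Minkowski's inequality then shows that $\int_{b\Omega_s}|f|^2\,dS\le Ct^{-1}\|F\|_\Omega^2$ for almost every $s\le\eps_0$, and by continuity for every such $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\,{\rm(2)}]
Choose $F\in A^2(\Omega)$ with $\|F\|_\Omega=1$ and $|F(w)|^2=K(w,w)$. Let $\tau$ be as in Lemma~\ref{lm:inner}. We have $\tau<t_*$ when $w$ is near $b\Omega$. By Fubini's theorem and \eqref{eq:cauchy},
\[
\int_0^\infty t^2\|\nabla F\|_{\Omega_t}^2\,\frac{dt}t=\frac12\|\delta\,\nabla F\|_\Omega^2\le C.
\]
So for each $J\ge1$ there is $t\in[e^{-J}\tau,\tau]$ with $t^2\|\nabla F\|_{\Omega_t}^2\le C/J$. Let $f$ be the function given by Proposition~\ref{prop:approx} for this $t$. Since $E\subset\Omega_t$, Proposition~\ref{prop:local} yields
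\[
|f(w)-F(w)|^2\le CK(w,w)\|f-F\|_{\Omega_t}^2\le\frac CJ\,K(w,w).
\]
Fix $J$, independently of $w$, so that $C/J\le1/4$. Then $|f(w)|^2\ge K(w,w)/4$, and
\[
S(w,w)\ge\frac{|f(w)|^2}{\|f\|_{b\Omega}^2}\ge c\,t\,K(w,w)\ge c\,\sigma\ell^{-1/a}K(w,w).
\]

Suppose now that $1$ is a Diederich--Forn{\ae}ss exponent. Construct $D$ and $E$ using any exponent less than $1$. The proof of Lemma~\ref{lm:inner} uses only that $\varphi$ is plurisubharmonic on $D$ and comparable to $-\delta^a$. We may therefore run it with $a=1$ and the given global function. The rest of the argument is unchanged.
\end{proof}

\begin{remark}
Proposition~\ref{prop:local} holds with the same proof when $E$ is the set where the Green function of $\Omega$ itself is less than $-1$. If $\Omega$ is convex, then $c\sigma\le\delta\le C\sigma$ on this set \cite[Theorem~5.4]{Blocki05}. In that case \eqref{eq:slice} gives $\|f\|_E^2\le C\sigma\|f\|_{b\Omega}^2$ directly, and we may take $\tau=c\sigma$ in the last proof. This recovers the logarithm-free comparison $c\delta\le S/K\le C\delta$ of Chen and Fu for convex domains \cite[Theorem~1.3]{ChenFu}.
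\end{remark}

\end{document}
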